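\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\sC}{\mathsf C}
\newcommand{\sR}{\mathsf R}
\newcommand{\sd}{\mathsf d}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}

\title{Sharp conditions for the discrete approximation of degenerate reaction-cross-diffusion systems with size exclusion}
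\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine when the entropic gradient structure of a reaction-cross-diffusion system with size exclusion is the limit of its lattice counterpart. EDP convergence, including recovery sequences, holds if and only if the graph of interacting species is complete multipartite and the reaction part of the dissipation is convex on certain faces of the simplex. For all such graphs and all reactions we prove the chain rule identity, which was open in the degenerate case. For an arbitrary graph and arbitrary integer stoichiometry, lattice solutions converge strongly, along subsequences, to weak solutions unless the initial datum is confined to one of an explicit list of sets of species. For each of these sets we give a counterexample. The variational results extend to models with drift.
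\end{abstract}

\section{Introduction}

We study the system
\begin{equation}\label{eq:PDE}
\partial_t\rho_i=\sum_{\ell\in I}2K_{i\ell}\dv(\rho_\ell\nabla\rho_i-\rho_i\nabla\rho_\ell)+\sR_i(\rho),
\qquad
\sR(z)=\sum_{r\in R}\kappa_r\big(z^{\alpha^r}-z^{\beta^r}\big)(\beta^r-\alpha^r),
\end{equation}
on the torus $\T$, $d\ge1$, together with its version on the lattice of mesh size $1/N$,
\begin{equation}\label{eq:ODE}
\partial_t\rho^N_i=\sum_{\ell\in I}2K_{i\ell}\big(\rho^N_\ell\Delta_N\rho^N_i-\rho^N_i\Delta_N\rho^N_\ell\big)+\sR_i(\rho^N).
\end{equation}
Here $\Delta_N$ is the nearest-neighbour Laplacian, the sets $I$ of species and $R$ of reactions are finite, $K_{i\ell}=K_{\ell i}\ge0$, and $\kappa_r>0$. The vectors $\alpha^r\ne\beta^r$ in $[0,\infty)^I$ have the same sum. The total concentration is therefore conserved, and after rescaling we assume $\sum_i\rho_i=1$. Two distinct species \emph{interact} if $K_{i\ell}>0$.

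Heinze~\cite{He26} wrote both systems as gradient flows of the entropy and related their dissipation functionals by a lower limit inequality. For this he assumes that some species interact with all others, that the remaining ones do not interact among themselves, and that the reactions are of a restricted type. He proves the chain rule, and with it the convergence of solutions, only when all pairs interact. The chain rule in the degenerate case is left open in~\cite[Remark~4.2]{He26}.

One would like the whole theory to hold for arbitrary coefficients. We show that it does not, and we find the exact range. Join two species whenever they do \emph{not} interact, and call the connected components of this graph \emph{classes}. A class is \emph{active} if it contains an interacting pair, and \emph{inert} otherwise.

Our first goal is the variational theory when all classes are inert, which includes every $K$ considered in~\cite{He26}. For arbitrary reactions we prove the chain rule identity and construct recovery sequences. We also show that the lower limit inequality holds for all weakly convergent sequences if and only if all classes are inert and an explicit convexity condition is satisfied.

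Our second goal is the convergence of solutions for arbitrary $K$. If no stoichiometric coefficient lies in $(0,1)$, solutions of~\eqref{eq:ODE} converge strongly, along a subsequence, to a weak solution of~\eqref{eq:PDE}, provided that the initial datum is not supported in a single active class. The proviso is needed for every active class: walls of vanishing volume can stop diffusion altogether.

\paragraph{Relation to literature.}
Weak solutions of the model in which particles swap only with vacancies were constructed in~\cite{BDPS10,Ju15,ZJ17}. The entropy controls the particle densities only where vacancies are present. Accordingly, the convergence theorem for the finite volume scheme of~\cite{CHM24} gives weak-$*$ convergence of these densities. Hopf and Burger~\cite{HB22} treat the reaction-free system on bounded domains, with one fully connected species and arbitrary interactions among the others. Their solutions are generalized ones, because some fluxes remain undetermined where the fully connected species vanish. On the torus, we show that this set is negligible for our limits as soon as one fully connected species is present initially.

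The discrete-to-continuum framework is that of~\cite{HT23,HMS25,He26}. Chain rules and recovery sequences for scalar nonlinear diffusion are treated in~\cite{FG23,PME26}. We use several known ideas. The chain rule rests on commutator estimates of DiPerna--Lions type~\cite{DL89}, which are used in~\cite{DS25} to prove an entropy equality for a different cross-diffusion system. The compactness proof uses the argument of~\cite[Lemma~5.1]{Li98}. Positivity comes from a variant of Moser's logarithmic estimate~\cite{Mo64}, and reactions are controlled by relative entropy as in~\cite{Fi17}.

\paragraph{Structure of the paper.}
Section~\ref{s:strategy} explains the strategy, Section~\ref{s:GS} introduces the gradient systems, and Section~\ref{s:main} states the results. Sections~\ref{s:comp}--\ref{s:rec} prove compactness, the lower limit, the chain rule and the upper limit. Section~\ref{s:sol} treats solutions, Section~\ref{s:counter} contains the counterexamples, and Section~\ref{s:tilt} adds drift potentials.

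\section{Abstract strategy}\label{s:strategy}

A gradient system in continuity-equation format~\cite{PS23} assigns to a curve and its fluxes a dissipation $\cD$ and the functional $\cL=\cE(\rho(T))-\cE(\rho(0))+\cD$, where $\cE$ is the energy. The chain rule gives $\cL\ge0$, with equality exactly for solutions. Convergence in the sense of the energy-dissipation principle (EDP convergence) means $\Gamma$-convergence of the energies and of the dissipations~\cite{LMPR17,MMP21}. Together with the chain rule for the limit, it yields convergence of solutions as in~\cite{SS04}.

The obstacle for~\eqref{eq:PDE} is the set where all species present belong to one class, since the dissipation loses its control of gradients there. For an inert class, the flux of a species vanishes on this set at the same rate as the weight multiplying its gradient. This is what the commutator estimates need. For an active class the balance fails, and we use the equation instead. Along solutions, the bad set is at almost every time either negligible or the whole torus. In the second case, which under our hypothesis occurs only for an inert class, the evolution reduces to an ordinary differential equation.

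\section{Discrete and continuum gradient systems}\label{s:GS}

Fix $T>0$ and put $Q_T=(0,T)\times\T$ and $L^2H^1=L^2(0,T;H^1(\T))$. We set $K_{ii}=0$, $G=\{(i,\ell):K_{i\ell}>0\}$ and $\Sigma=\{z\in[0,1]^I:\sum_iz_i=1\}$. The class of $i$ is $P(i)$. For a class $P$ and a concentration $\rho$ with values in $\Sigma$, let
\[
\mu_P(z)=\sum_{\ell\notin P}z_\ell,\qquad \Sigma_P=\{z\in\Sigma:\mu_P(z)=0\},\qquad u_i=\sqrt{\rho_i},\qquad v_P=\sqrt{\mu_P(\rho)}.
\]
We often write $\mu_P$ for $\mu_P(\rho)$. Species in different classes interact, and
\begin{equation}\label{eq:classes}
u_\ell\le v_P\quad\text{for }\ell\notin P,\qquad \mu_P+\mu_{P'}\ge1\quad\text{for }P\ne P'.
\end{equation}
A \emph{curve} is a weakly-$*$ continuous map $\rho:[0,T]\to L^\infty(\T;\Sigma)$. The energy of both systems is
\[
\cE(\rho)=\sum_{i\in I}\int_{\T}\lambda_B(\rho_i)\dd x,\qquad\lambda_B(s)=s\log s-s+1 .
\]

Let $\sC$ be the convex conjugate of $\sC^*(\zeta)=4\cosh(\zeta/2)-4$. It is even, satisfies $\sC(s)\le s^2/2$, and is comparable to $|s|\log(1+|s|)$. Its perspective $\sC(s|m)=\sup_\zeta\{s\zeta-m\sC^*(\zeta)\}$ equals $m\sC(s/m)$ for $m>0$. The perspective is jointly convex, lower semicontinuous and non-increasing in $m$, and $\sC(s|0)=\infty$ for $s\neq0$. For $a,b,\kappa>0$, Fenchel's inequality gives
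\begin{equation}\label{eq:Fenchel}
\sC(s|\kappa\sqrt{ab})+2\kappa(\sqrt a-\sqrt b)^2\ge-s\log(a/b),\quad\text{with equality iff }s=-\kappa(a-b).
\end{equation}
Write $\gamma^r=\alpha^r-\beta^r$, $\bar\alpha^r=(\alpha^r+\beta^r)/2$ and $\Gamma^*j=\sum_rj_r\gamma^r$. The reaction part of both dissipations is
\[
\Lambda(z,j)=\sum_{r\in R}\Big(\sC\big(j_r\big|\kappa_rz^{\bar\alpha^r}\big)+2\kappa_r\big(z^{\alpha^r/2}-z^{\beta^r/2}\big)^2\Big).
\]
For the mass-action fluxes $j_r(z)=-\kappa_r(z^{\alpha^r}-z^{\beta^r})$ we have $\Gamma^*j(z)=\sR(z)$ and
\[
\Pi(z):=\Lambda(z,j(z))=\sum_r\kappa_r\big(z^{\alpha^r}-z^{\beta^r}\big)\log\big(z^{\alpha^r}/z^{\beta^r}\big).
\]
A summand of $\Pi$ is $0$ if both monomials vanish, and $\infty$ if exactly one does.

\subsection{Discrete gradient system}

A \emph{lattice function} is a function on $\T$ that is constant on the cells $(k+[0,1)^d)/N$, $k\in\mathbb Z^d$. For a coordinate vector $e$ put $g^e=g(\cdot+e/N)$, and let $\nabla_Ng$ have the components $N(g^e-g)$. The set $\CE_N$ consists of triples $(\rho^N,f^N,j^N)$ of time-dependent lattice functions, with $\rho^N$ a curve and integrable fluxes $f^N_{i\ell}\in\R^d$, $(i,\ell)\in G$, and $j^N\in\R^R$, such that
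\begin{equation}\label{eq:CEN}
\frac{\mathrm d}{\mathrm dt}\int_{\T}\varphi\cdot\rho^N=\int_{\T}\Big(\sum_G\nabla_N(\varphi_i-\varphi_\ell)\cdot f^N_{i\ell}+\varphi\cdot\Gamma^*j^N\Big)\qquad\text{for all }\varphi\in L^1(\T;\R^I).
\end{equation}
With $m^N_{i\ell,e}=K_{i\ell}u_i^Nu_\ell^Nu_i^{N,e}u_\ell^{N,e}$ and $w^N_{i\ell}=u^N_\ell\nabla_Nu^N_i-u^N_i\nabla_Nu^N_\ell$, the dissipation is
\[
\cD_N=\int_{Q_T}\Big(\sum_G\Big[\sum_e\sC\big(Nf^N_{i\ell,e}\big|N^2m^N_{i\ell,e}\big)+2K_{i\ell}|w^N_{i\ell}|^2\Big]+\Lambda(\rho^N,j^N)\Big).
\]
This is the functional of~\cite{He26}, whose swap flux is $Nf^N$. The flux embedding used there is an average of translates of $f^N$ by at most $1/N$, so it has the same weak limits. A superscript $[s,t]$ restricts the time integral, and $\cL_N^{[s,t]}=\cE(\rho^N(t))-\cE(\rho^N(s))+\cD_N^{[s,t]}$.

We use the following fact from~\cite[Theorem~3.13]{He26}, which rests on~\cite[Theorem~4.3]{HMS25}. For every $\Sigma$-valued initial datum, \eqref{eq:ODE} has a $\Sigma$-valued solution on $[0,T]$. Every such solution, with the fluxes
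\begin{equation}\label{eq:constN}
f^N_{i\ell,e}=-K_{i\ell}\big(u_i^{N,e}u^N_\ell+u^N_iu_\ell^{N,e}\big)w^N_{i\ell,e},\qquad j^N=j(\rho^N),
\end{equation}
belongs to $\CE_N$ and satisfies $\cL_N^{[s,t]}=0$ for all $s<t$.

\subsection{Continuum gradient system}

The set $\CE$ consists of triples $(\rho,f,j)$, with $\rho$ a curve and $f,j\in L^1(Q_T)$, such that in the sense of distributions
\[
\partial_t\rho_i+\dv f_i=(\Gamma^*j)_i,\qquad f_i:=\sum_{\ell:(i,\ell)\in G}(f_{i\ell}-f_{\ell i}).
\]

\begin{definition}
A curve is \emph{regular} if $v_P$ and $v_Pu_i$ lie in $L^2H^1$ for every class $P$ and every $i\in P$. It is \emph{unblocked} if $v_P>0$ a.e.\ in $Q_T$ for every active class $P$.
\end{definition}

For a regular curve and $i\in P$ we define $\nabla u_i$ by
\[
v_P\nabla u_i=\nabla(v_Pu_i)-u_i\nabla v_P\quad\text{on }\{v_P>0\},\qquad\nabla u_i=0\quad\text{on }\{v_P=0\}.
\]
The first identity then holds a.e.\ in $Q_T$, and $\nabla u_i=0$ a.e.\ on $\{u_i=0\}$. We put $\nabla\rho_i=2u_i\nabla u_i$ and $w_{i\ell}=u_\ell\nabla u_i-u_i\nabla u_\ell$. If $P(i)\ne P(\ell)$, then by~\eqref{eq:classes} $w_{i\ell}$ lies in $L^2(Q_T)$, and it vanishes outside
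\[
\Omega_{i\ell}=\{v_{P(i)}v_{P(\ell)}>0\}.
\]
For regular unblocked curves we set
\begin{equation}\label{eq:D}
\cD(\rho,f,j)=\int_{Q_T}\Big(\sum_G\Big[\frac{|f_{i\ell}|^2}{2K_{i\ell}\rho_i\rho_\ell}+2K_{i\ell}|w_{i\ell}|^2\Big]+\Lambda(\rho,j)\Big),
\end{equation}
with $0/0=0$. We set $\cD=\infty$ for curves that are not regular, and we define $\cL^{[s,t]}$ as above. If $u\in L^2H^1$, then \eqref{eq:D} with ordinary gradients gives the same value for unblocked curves, and it serves as the definition of $\cD$ for blocked ones. Blocked curves enter $\cD$ only in the counterexamples. In the setting of~\cite{He26}, $\cD$ is the functional used there, on the regularity class of~\cite[Theorem~4.3]{He26}.

\begin{definition}
A \emph{weak solution} of~\eqref{eq:PDE} is a regular unblocked curve with $w_{i\ell}\in L^2(Q_T)$ for all $(i,\ell)\in G$, such that $(\rho,f,j)\in\CE$ for
\begin{equation}\label{eq:const}
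f_{i\ell}=-2K_{i\ell}u_iu_\ell w_{i\ell}=-K_{i\ell}(\rho_\ell\nabla\rho_i-\rho_i\nabla\rho_\ell),\qquad j=j(\rho).
\end{equation}
\end{definition}

We write $(\rho^N,f^N,j^N)\wto(\rho,f,j)$ if $\rho^N(t)\wto\rho(t)$ weakly-$*$ for every $t$ and the fluxes converge weakly in $L^1(Q_T)$. A sequence converges \emph{boundedly} if it is uniformly bounded and converges in measure. Multiplication by such a sequence preserves both weak and strong convergence in $L^2$.

\section{Main results}\label{s:main}

\begin{assumption}
The following conditions are imposed only where they are named.
\begin{gather}
\text{Every class is inert.}\tag{K$^*$}\label{K}\\
\text{For every inert class $P$, the function $\Lambda$ is convex on $\Sigma_P\times\R^R$.}\tag{R$^*$}\label{R}\\
\alpha^r_i,\beta^r_i\in\{0\}\cup[1,\infty)\quad\text{for all $i$ and $r$.}\tag{S}\label{S}
\end{gather}
\end{assumption}

\begin{remark}
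Condition~\eqref{K} says that the interaction graph is complete multipartite. Under it every curve is unblocked. Assumption (K) of~\cite{He26} is the special case in which there is a singleton class and at most one other class is not a singleton.

Assumptions (K) and (R) of~\cite{He26} imply~\eqref{R}. Indeed, the convexity is automatic for singleton classes. On the face of the remaining class, each reaction allowed there either is linear, and then contributes a convex term, or has $z^{\alpha^r}=z^{\beta^r}=0$.

Condition~\eqref{S} holds for all integer stoichiometric coefficients.
\end{remark}

\begin{theorem}[Compactness and EDP convergence]\label{thm:EDP}
Let $K$ and the reactions be arbitrary.
\begin{enumerate}[(i)]
\item Every sequence in $\CE_N$ with $\sup_N\cD_N<\infty$ has a subsequence with $(\rho^N,f^N,j^N)\wto(\rho,f,j)\in\CE$, where $\rho$ is regular. Moreover, $\mu_P(\rho^N)\to\mu_P(\rho)$ in $L^2(Q_T)$ and $\rho^N_i\to\rho_i$ in $L^2(\{v_P>0\})$ for every class $P$ and $i\in P$.
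\item Let $(\rho^N,f^N,j^N)\in\CE_N$ satisfy $(\rho^N,f^N,j^N)\wto(\rho,f,j)$ with $\rho$ unblocked. Assume that~\eqref{R} holds or that $\rho^N\to\rho$ in $L^1(Q_T)$. Then
\[
\liminf_{N\to\infty}\cD_N(\rho^N,f^N,j^N)\ge\cD(\rho,f,j),\qquad\liminf_{N\to\infty}\cE(\rho^N(t))\ge\cE(\rho(t))\quad\text{for all }t.
\]
\item Assume~\eqref{K}. For every $(\rho,f,j)\in\CE$ there are $(\rho^N,f^N,j^N)\in\CE_N$ converging to it in $L^1(Q_T)$, with $\rho^N(t)\to\rho(t)$ in $L^1(\T)$ and $\cE(\rho^N(t))\to\cE(\rho(t))$ for all $t$, such that $\cD_N(\rho^N,f^N,j^N)\to\cD(\rho,f,j)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Chain rule identity]\label{thm:CR}
Assume~\eqref{K}, and let the reactions be arbitrary. If $(\rho,f,j)\in\CE$ and $\cD(\rho,f,j)<\infty$, then $\rho\in C([0,T];L^2(\T))$, and for all $s<t$
\begin{equation}\label{eq:CR}
\cE(\rho(t))-\cE(\rho(s))=\int_s^t\!\!\int_{\T}\Big(\sum_G2w_{i\ell}\cdot\frac{f_{i\ell}}{u_iu_\ell}+\sum_{r\in R}j_r\log\rho^{\gamma^r}\Big).
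\end{equation}
Each term is integrable and is read as zero where its flux vanishes. In particular $\cL^{[s,t]}\ge0$. Moreover, a triple in $\CE$ satisfies $\cL^{[0,T]}=0$ if and only if $\rho$ is a weak solution and the fluxes are given by~\eqref{eq:const}.
\end{theorem}

\begin{theorem}[Convergence of solutions]\label{thm:sol}
Let $\rho^N$ solve~\eqref{eq:ODE}, with $\rho^N(0)\to\rho^0$ in $L^1(\T)$.
\begin{enumerate}[(i)]
\item Let $K$ be arbitrary. Assume~\eqref{S} and
\begin{equation}\label{I}
\int_{\T}\mu_P(\rho^0)>0\quad\text{for every active class }P.\tag{I}
\end{equation}
Then a subsequence converges in $L^p(Q_T)$, for all $p<\infty$, to a weak solution $\rho$ with $\rho(0)=\rho^0$ and $\cL^{[0,t]}\le0$ for all $t$. For every class with $\int\mu_P(\rho^0)>0$ we have $\mu_P(\rho)>0$ a.e.\ in $Q_T$.
\item Assume~\eqref{K} and at least one of~\eqref{S} and~\eqref{R}. Then a subsequence converges in $C([0,T];L^p(\T))$, for all $p<\infty$, to a weak solution with $\rho(0)=\rho^0$ and $\cL^{[s,t]}=0$ for all $s<t$.
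\end{enumerate}
\end{theorem}

Condition~\eqref{I} holds, for instance, if some species interacts with all others and has positive initial mass. The next theorem shows that the hypotheses above cannot be removed.

\begin{theorem}[Optimality]\label{thm:counter}
\leavevmode
\begin{enumerate}[(i)]
\item If~\eqref{K} or~\eqref{R} fails, there is a sequence $(\rho^N,f^N,j^N)\wto(\rho,f,j)$ in $\CE_N$, with $\sqrt\rho\in L^2H^1$, such that $\lim\cD_N<\cD(\rho,f,j)$. If~\eqref{K} fails, the sequence can be chosen strongly convergent.
\item Let $P$ be an active class and $R=\emptyset$. Prescribe positive masses with sum one for the species of $P$. Then there are stationary solutions of~\eqref{eq:ODE} that converge in $L^1(\T)$ to a function with these masses which, on some open set, is smooth and violates~\eqref{eq:PDE}.
\item There is a system satisfying~\eqref{K} but not~\eqref{S}, with strongly convergent initial data, for which solutions of~\eqref{eq:ODE} converge weakly to a function that does not solve~\eqref{eq:PDE}.
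\end{enumerate}
\end{theorem}

Thus EDP convergence with respect to $\wto$ holds exactly when~\eqref{K} and~\eqref{R} hold. We do not know whether the energy inequality in Theorem~\ref{thm:sol}(i) is an equality when there are active classes. If $I$ itself is an active class, no condition on the masses ensures convergence, and we leave open whether a pointwise lower bound on the discrete data does. Uniqueness of weak solutions is not addressed. Drift potentials are covered by Theorem~\ref{thm:tilt}.

\section{Compactness}\label{s:comp}

We first extend~\cite[Lemma~5.1]{He26} from fully connected species to classes.

\begin{lemma}\label{lem:coerc}
For every class $P$ and every $\Sigma$-valued lattice function,
\[
\sum_{i\in P,\ \ell\notin P}|w^N_{i\ell}|^2\ge\frac12|\nabla_Nv^N_P|^2+\frac14\sum_{i\in P}|v_P^N\nabla_Nu^N_i|^2 .
\]
\end{lemma}

\begin{proof}
Fix $e$ and drop $N$ from the notation. Let $\theta=(u^e+u)/2$ and $\delta=u^e-u$, and split these vectors into the blocks $P$ and $Q=I\setminus P$. Write $\mu=\mu_P$ and $v=v_P$. We have $w_{i\ell,e}=N(\theta_\ell\delta_i-\theta_i\delta_\ell)$ and $\theta_Q\cdot\delta_Q=-\theta_P\cdot\delta_P=(\mu^e-\mu)/2$. Hence
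\[
N^{-2}\sum_{i\in P,\ \ell\in Q}w_{i\ell,e}^2=|\theta_Q|^2|\delta_P|^2+|\theta_P|^2|\delta_Q|^2+\tfrac12(\mu^e-\mu)^2 .
\]
Now use $4|\theta_Q|^2\ge\mu+\mu^e$, $4|\theta_P|^2\ge2-\mu-\mu^e$, $|\delta_Q|\ge|v^e-v|$, and $(\mu^e-\mu)^2\ge(\mu+\mu^e)(v^e-v)^2$.
\end{proof}

For the rest of the paper, mollification acts in space only:
\[
g_\eps(x)=\int_{\R^d}\eta(y)g(x-\eps y)\dd y,\qquad\eta(y)=c\,e^{-\sqrt{1+|y|^2}},\qquad\int\eta=1 .
\]
Note that $|\nabla\eta|\le\eta$ and $\eta(y+y')\le e^{|y'|}\eta(y)$.

\begin{lemma}\label{lem:product}
Let $g_N,h_N$ be bounded in $L^\infty(Q_T)$, with $g_N(t)\wto g(t)$ for every $t$ and $h_N\wto h$, both weakly-$*$. If the $h_N$ are lattice functions and $\nabla_Nh_N$ is bounded in $L^2(Q_T)$, then $\int_{Q_T}g_Nh_N\to\int_{Q_T}gh$.
\end{lemma}

\begin{proof}
Moving along the lattice gives $\|h_N(\cdot+y)-h_N\|_{L^2}\le C(|y|+1/N)$, and so $\|h_N-(h_N)_\eps\|_{L^2}\le C(\eps+1/N)$. For fixed $\eps$, $(g_N)_\eps\to g_\eps$ pointwise. Hence $\int g_N(h_N)_\eps=\int(g_N)_\eps h_N\to\int g_\eps h$. Let $\eps\to0$.
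\end{proof}

Put $Z_{i\ell}=\{v_P=0\}$ if $i$ and $\ell$ lie in the same class $P$, and $Z_{i\ell}=\emptyset$ otherwise. A curve is unblocked exactly when $Z_{i\ell}$ is negligible for all $(i,\ell)\in G$.

\begin{proposition}\label{prop:comp}
Theorem~\ref{thm:EDP}(i) holds, and the convergence $\rho^N(t)\wto\rho(t)$ is uniform in $t$. Along a further subsequence, for all $(i,\ell)\in G$:
\begin{enumerate}[(a)]
\item $u_i^{N,e}u^N_\ell$ and $u_i^Nu_\ell^{N,e}$ converge boundedly to $u_iu_\ell$ outside $Z_{i\ell}$;
\item $w^N_{i\ell}$ converges weakly in $L^2(Q_T)$, and its limit equals $w_{i\ell}$ on $\Omega_{i\ell}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $N^2\sC^*(\zeta/N)\le\sC^*(\zeta)$, for every $\zeta>0$ we have
\[
\zeta|f^N_{i\ell,e}|\le\sC(Nf^N_{i\ell,e}|N^2m^N_{i\ell,e})+K_{i\ell}\sC^*(\zeta).
\]
So $f^N$ is uniformly integrable, and likewise $j^N$. By~\eqref{eq:CEN}, the functions $t\mapsto\int\varphi\cdot\rho^N(t)$ are equicontinuous for smooth $\varphi$. The Dunford--Pettis and Arzel\`a--Ascoli theorems give a limit in $\CE$.

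Fix $P$ and $i\in P$, and drop the index $P$. Componentwise,
\begin{equation}\label{eq:prodN}
\nabla_N(v^Nu^N_i)=v^N\nabla_Nu^N_i+u_i^{N,e}\nabla_Nv^N .
\end{equation}
By Lemma~\ref{lem:coerc}, the discrete gradients of $v^N$ and $v^Nu^N_i$ are bounded in $L^2$, and so are those of their squares $\mu^N$ and $\mu^N\rho_i^N$. Lemma~\ref{lem:product} with $g_N=h_N=\mu^N$ gives $\mu^N\to\mu$ in $L^2$. With $g_N=\rho_i^N$ and $h_N=\mu^N\rho_i^N$ it then gives $\int\mu(\rho_i^N)^2\to\int\mu\rho_i^2$. Thus $\rho^N_i\to\rho_i$ boundedly on $\{v>0\}$.

It follows that $v^N\to v$ and $v^Nu_i^N\to vu_i$ in $L^2(Q_T)$. So the limits lie in $L^2H^1$, and the discrete gradients converge weakly to their gradients. Moreover, $v^{N,e}-v^N$ and $v^N(u_i^{N,e}-u_i^N)$ are $O(1/N)$ in $L^2$. Hence $v^{N,e}\to v$ boundedly on $Q_T$, and $u_i^{N,e}\to u_i$ boundedly on $\{v>0\}$.

This gives (a) on $\Omega_{i\ell}$. If $P(i)\ne P(\ell)$, then outside $\Omega_{i\ell}$ one factor tends to zero by~\eqref{eq:classes}, which completes (a). By~\eqref{eq:prodN}, $v^N\nabla_Nu_i^N\wto v\nabla u_i$ weakly in $L^2(\{v>0\})$. We obtain (b) by passing to the limit in $v^N_{P(i)}v^N_{P(\ell)}w^N_{i\ell}$ on $\Omega_{i\ell}$.
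\end{proof}

\section{Lower limit inequalities}\label{s:liminf}

\begin{proof}[Proof of Theorem~\ref{thm:EDP}(ii)]
The inequality for $\cE$ follows from convexity. For $\cD$ we may pass to a subsequence along which $\cD_N$ is bounded and tends to its lower limit, so that Proposition~\ref{prop:comp} applies. Let $(i,\ell)\in G$. Since $\rho$ is unblocked, $w_{i\ell}=0$ a.e.\ outside $\Omega_{i\ell}$, and (b) gives $\liminf\int|w^N_{i\ell}|^2\ge\int|w_{i\ell}|^2$.

For the swap fluxes we use duality, as in~\cite{HT23,HMS25,He26}. By (a), $m^N_{i\ell,e}\to K_{i\ell}\rho_i\rho_\ell$ boundedly. For continuous $\xi:\overline{Q_T}\to\R^d$ we thus have
\begin{align*}
\int_{Q_T}\sum_e\sC(Nf^N_{i\ell,e}|N^2m^N_{i\ell,e})&\ge\int_{Q_T}\Big(\xi\cdot f^N_{i\ell}-\sum_eN^2m^N_{i\ell,e}\sC^*(\xi_e/N)\Big)\\
&\to\int_{Q_T}\Big(\xi\cdot f_{i\ell}-\frac{K_{i\ell}}2\rho_i\rho_\ell|\xi|^2\Big).
\end{align*}
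The supremum over $\xi$ is the corresponding term of $\cD$.

Finally, let $\nu_{t,x}$ be a Young measure on $\Sigma\times\R^R$ generated by a subsequence of $(\rho^N,j^N)$. Its barycentre is $(\rho,j)$, by uniform integrability. As $\Lambda$ is non-negative and lower semicontinuous, $\liminf\int\Lambda(\rho^N,j^N)\ge\int\langle\nu,\Lambda\rangle$. Where $\rho^N$ converges strongly, $\nu$ is concentrated on $\{\rho\}\times\R^R$, on which $\Lambda$ is convex. This covers the set where all $v_P$ are positive. At almost every other point, $v_P=0$ for an inert class $P$. There $\nu$ is concentrated on $\Sigma_P\times\R^R$, and~\eqref{R} applies. In either case Jensen's inequality gives $\langle\nu,\Lambda\rangle\ge\Lambda(\rho,j)$.
\end{proof}

\section{Limit chain rule}\label{s:CR}

Define the difference quotient
\[
\delta_\eps g(t,x,y)=\eps^{-1}\big(g(t,x-\eps y)-g(t,x)\big).
\]
We write $[\,\cdot\,]_p$ for the norm of $L^p(\eta\dd y)$, which is a function of $(t,x)$, and $\cH=L^2(Q_T\times\R^d,\eta\dd y\dd x\dd t)$. For $q\in L^2H^1$, dominated convergence in $y$ gives $\delta_\eps q\to-y\cdot\nabla q$ in $\cH$. In particular, $[\delta_\eps q]_2$ converges in $L^2(Q_T)$. For bounded $z$,
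\begin{equation}\label{eq:small}
\eps|\nabla z_\eps|\le\eps[\delta_\eps z]_2\to0\quad\text{boundedly},
\end{equation}
because $\nabla z_\eps=\int\nabla\eta\,\delta_\eps z\dd y$.

\begin{lemma}\label{lem:comm}
Let $\rho$ be regular and $i\in P$. Then, as $\eps\to0$:
\begin{enumerate}[(a)]
\item $v_P\delta_\eps u_i\to-y\cdot v_P\nabla u_i$ and $v_P\delta_\eps\rho_i\to-y\cdot v_P\nabla\rho_i$ in $\cH$.
\item $v_P\nabla\rho_{i,\eps}\to v_P\nabla\rho_i$ and $\mu_P(\rho_\eps)\nabla\rho_{i,\eps}\to\mu_P\nabla\rho_i$ in $L^2(Q_T)$.
\item If $F$ is $C^1$ near $\Sigma$ and $|\partial_nF|\le C\mu_{P(n)}$ on $\Sigma$ for all $n\in I$, then $F(\rho_\eps)\to F(\rho)$ in $L^2H^1$, and $\nabla F(\rho)=\sum_n\partial_nF(\rho)\nabla\rho_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the identities
\[
v_P\delta_\eps u_i=\delta_\eps(v_Pu_i)-u_i(x-\eps y)\,\delta_\eps v_P,\qquad\delta_\eps\rho_i=\big(u_i(x-\eps y)+u_i(x)\big)\delta_\eps u_i,
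\]
since $u_i(x-\eps y)\to u_i(x)$ boundedly. Integrating against $\nabla\eta$ and using $\int\nabla\eta\otimes y=-\mathrm{Id}$ gives the first limit in (b). The second follows from $|\mu_P(\rho_\eps)-\mu_P(\rho)|\le2\eps[\delta_\eps v_P]_2$ and~\eqref{eq:small}.

For (c), write $\partial_nF(\rho_\eps)\nabla\rho_{n,\eps}$ as the product of $(\partial_nF/\mu_{P(n)})(\rho_\eps)$ and $\mu_{P(n)}(\rho_\eps)\nabla\rho_{n,\eps}$, with $0/0=0$. The first factor is bounded and converges in measure on $\{v_{P(n)}>0\}$. The second converges in $L^2$ to a limit that vanishes outside this set.
\end{proof}

\begin{lemma}[Renormalization]\label{lem:renorm}
Let $\rho$ be regular and satisfy $\partial_t\rho_i+\dv f_i=h_i$, with $f_i\in L^2(Q_T)$ and $h_i\in L^1(Q_T)$ for all $i$. Let $\Phi$ be $C^2$ near $\Sigma$, and assume one of the following:
\begin{enumerate}[(a)]
\item $\Phi(z)=b(z_i)$ for some $i$, and $f_i=v_{P(i)}g$ with $g\in L^2(Q_T)$;
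\item $|\partial_n\partial_i\Phi|\le C\mu_{P(n)}$ on $\Sigma$ for all $i,n\in I$.
\end{enumerate}
Then for all $s<t$
\[
\int_{\T}\big(\Phi(\rho(t))-\Phi(\rho(s))\big)=\int_s^t\!\!\int_{\T}\Big(\sum_{i,n}\partial_n\partial_i\Phi(\rho)\nabla\rho_n\cdot f_i+\sum_i\partial_i\Phi(\rho)h_i\Big).
\]
\end{lemma}

\begin{proof}
The identity holds for $(\rho_\eps,f_\eps,h_\eps)$, and only the flux term needs attention as $\eps\to0$. In case (b), apply Lemma~\ref{lem:comm}(c) to $F=\partial_i\Phi$. In case (a), write $v=v_{P(i)}$ and
\[
\nabla\rho_{i,\eps}\cdot(vg)_\eps=v\nabla\rho_{i,\eps}\cdot g_\eps+\nabla\rho_{i,\eps}\cdot\big((vg)_\eps-vg_\eps\big).
\]
The first term converges in $L^1$ to $v\nabla\rho_i\cdot g$ by Lemma~\ref{lem:comm}(b). The second is at most $\eps|\nabla\rho_{i,\eps}|\,[\delta_\eps v]_2\,((|g|^2)_\eps)^{1/2}$ in modulus. The last two factors converge in $L^2$, so this tends to zero in $L^1$ by~\eqref{eq:small}. Finally, $b''(\rho_{i,\eps})\to b''(\rho_i)$ boundedly.
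\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CR}]
\textbf{Step 1: Shifted entropy.} Put $g_{i\ell}=f_{i\ell}/(u_iu_\ell)\in L^2(Q_T)$. By~\eqref{K}, the members of an interacting pair lie in different classes. So~\eqref{eq:classes} shows that Lemma~\ref{lem:renorm}(a) applies to every species. The choice $b(s)=s^2$ shows that $\|\rho(t)\|_{L^2}$ is continuous, whence $\rho\in C([0,T];L^2)$. The choice $b=\lambda_B(\cdot+\sigma)$, $0<\sigma\le1$, gives
\begin{multline}\label{eq:CRsigma}
\cE(\rho(t)+\sigma)-\cE(\rho(s)+\sigma)\\
=\int_s^t\!\!\int_{\T}\Big(\sum_G\frac{2\rho_i}{\rho_i+\sigma}u_\ell\nabla u_i\cdot(g_{i\ell}-g_{\ell i})+\sum_rj_r\log(\rho+\sigma)^{\gamma^r}\Big).
\end{multline}

\textbf{Step 2: $\sigma\to0$.} Since $u_\ell\nabla u_i\in L^2$, the first sum converges in $L^1$ to $\sum_G2w_{i\ell}\cdot g_{i\ell}$. For $0<m\le1$ we have $m\sC^*(\log m)\le2$. Fenchel's inequality therefore gives, whenever $\bar\alpha^r_i>0$,
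\begin{equation}\label{eq:jlog}
\bar\alpha^r_i|j_r||\log\rho_i|\le|j_r||\log\rho^{\bar\alpha^r}|\le\sC(j_r|\kappa_r\rho^{\bar\alpha^r})+2\kappa_r\in L^1(Q_T).
\end{equation}
As $|\log(\rho_i+\sigma)|\le|\log\rho_i|+\log2$, dominated convergence yields~\eqref{eq:CR}.

\textbf{Step 3: Solutions.} By~\eqref{eq:CR}, $\cL^{[s,t]}$ is the integral of
\[
\sum_G\frac{|g_{i\ell}+2K_{i\ell}w_{i\ell}|^2}{2K_{i\ell}}+\Lambda(\rho,j)+\sum_rj_r\log\rho^{\gamma^r}.
\]
This is non-negative by~\eqref{eq:Fenchel}, and it vanishes exactly when~\eqref{eq:const} holds. The degenerate sets cause no exception. Where $u_iu_\ell=0$, both $g_{i\ell}$ and $w_{i\ell}$ vanish. Where $\rho^{\bar\alpha^r}=0$, we have $j_r=0$, and both conditions reduce to $\rho^{\alpha^r}=\rho^{\beta^r}$.

It remains to show that every weak solution has $\cD<\infty$. For such a solution $g_{i\ell}=-2K_{i\ell}w_{i\ell}\in L^2$, so~\eqref{eq:CRsigma} holds. It bounds the integral of $\sum_r\kappa_r(\rho^{\alpha^r}-\rho^{\beta^r})\log(\rho+\sigma)^{\gamma^r}$ uniformly in $\sigma$. This integrand converges pointwise to $\Pi(\rho)$. It is uniformly bounded below, because $\rho^\alpha\log(\rho+\sigma)^\alpha\ge-1$ and $\rho^\alpha\log(\rho+\sigma)^\beta\le C$. Fatou's lemma gives $\Pi(\rho)\in L^1(Q_T)$.
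\end{proof}

\section{Recovery sequences}\label{s:rec}

The mobility $\rho_i\rho_\ell$ is not concave, so Jensen's inequality does not control mollified fluxes. Adding a constant to $\rho$ does not help either, since it removes the weight in front of the gradients. We mollify at the scale of the lattice and use that $\sC$ grows more slowly than any power greater than one.

\begin{proof}[Proof of Theorem~\ref{thm:EDP}(iii)]
\textbf{Step 1: Construction.} Let $\eps=1/N$. Let $\rho^N$ and $j^N$ be the cell averages of $\rho_\eps$ and $j_\eps$. On each cell, let $f^N_{i\ell,e}$ be the average of $e\cdot(f_{i\ell})_\eps$ over the face shared with the next cell in direction $e$. The divergence theorem gives $(\rho^N,f^N,j^N)\in\CE_N$.

Each of $\rho^N$, $\rho^{N,e}$, $j^N$ and $f^N_{i\ell,e}$, evaluated at $x$, is an average $\int\pi(y)g(x-\eps y)\dd y$ of the corresponding function $g$. The probability density $\pi$ depends on $x$ and $N$, but
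\begin{equation}\label{eq:pi}
c\eta\le\pi\le C\eta
\end{equation}
with uniform constants. This gives the asserted convergence of the triple and of the energies. By part (ii), it remains to prove $\limsup\cD_N\le\cD$ when $\cD<\infty$.

\textbf{Step 2: Slopes.} Fix $i\in P$ and write $v=v_P$. If $\pi$ is the density for $\rho^N(x)$, then the $e$-component of $\nabla_N\rho^N_i$ equals $\int(\pi(y+e)-\pi(y))\delta_\eps\rho_i\dd y$. As $\int(\pi(y+e)-\pi(y))y\dd y=-e$, Lemma~\ref{lem:comm}(a) and~\eqref{eq:pi} give $v\nabla_N\rho_i^N\to v\nabla\rho_i$ in $L^2$. Dividing by $v(u_i^N+u_i^{N,e})$, we get $\nabla_Nu^N_i\to\nabla u_i$ in measure on $\{vu_i>0\}$.

The numbers $u^N_i(x)$, $u_i^{N,e}(x)$ and $v^N(x)$ are $L^2$ norms of $u_i(x-\eps\,\cdot)$ and $v(x-\eps\,\cdot)$ with respect to densities as in~\eqref{eq:pi}. The triangle inequality gives $|\nabla_Nu^N_i|\le C[\delta_\eps u_i]_2$ and $v^N\le v+C\eps[\delta_\eps v]_2$. For $\ell\notin P$ it follows that
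\[
u^N_\ell|\nabla_Nu^N_i|\le C[v\delta_\eps u_i]_2+C[\delta_\eps v]_2\,\eps[\delta_\eps u_i]_2 .
\]
The right-hand side converges in $L^2$ to a multiple of $|v\nabla u_i|$, which vanishes on $\{vu_i=0\}$. Hence $u^N_\ell\nabla_Nu_i^N\to u_\ell\nabla u_i$ in $L^2$, and so $w^N_{i\ell}\to w_{i\ell}$ in $L^2$ for all $(i,\ell)\in G$. The reaction slopes converge by dominated convergence.

\textbf{Step 3: Swap rates.} Fix $(i,\ell)\in G$ and write $f_{i\ell}=u_iu_\ell g$, where $g\in L^2$ vanishes on $\{u_iu_\ell=0\}$. Let $\hat g=((|g|^2)_\eps)^{1/2}$, which tends to $|g|$ in $L^2$. Put $q_i=v_{P(i)}u_i\in L^2H^1$. By~\eqref{eq:classes}, $u_iu_\ell\le q_iu_\ell+q_\ell u_i$. Using $q_{i,\eps}\le\rho_{i,\eps}^{1/2}$, the Cauchy--Schwarz inequality and~\eqref{eq:pi}, we obtain
\begin{equation}\label{eq:fsplit}
|f^N_{i\ell,e}|\le C\big(\sqrt m+B_i+B_\ell\big)\hat g,\qquad m^N_{i\ell,e}\ge c\,m,\qquad m:=\rho_{i,\eps}\rho_{\ell,\eps}.
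\end{equation}
Here
\[
B_i^2=\int\eta(y)\,|q_i(x-\eps y)-q_{i,\eps}(x)|^2\rho_\ell(x-\eps y)\dd y,
\]
and $B_\ell$ is defined symmetrically. Times at which $m$ vanishes can be ignored, since then $f_{i\ell}(t)=0$.

Choose $p\in(2,\infty)$ with $H^1(\R^d)\subset L^p(\R^d)$, and put $A_i=[\delta_\eps q_i]_p$. Sobolev's inequality for $y\mapsto\eta^{1/p}\delta_\eps q_i$ gives
\[
A_i^2\le C\int\eta^{2/p}\big(|\delta_\eps q_i|^2+|\nabla q_i(x-\eps y)|^2\big)\dd y .
\]
So $A_i$ is bounded in $L^2(Q_T)$. Let $\theta=\frac12-\frac1p$. Bounding the variance of $q_i$ by its second moment, or else using H\"older's inequality, we find
\[
B_i\le\rho_{i,\eps}^{1/2}\qquad\text{and}\qquad B_i\le2\eps A_i\,\rho_{\ell,\eps}^{\theta}.
\]
Choose $\vartheta\in(0,1)$ with $\theta(1-\vartheta)=\vartheta$. Raising these bounds to the powers $2\vartheta$ and $1-\vartheta$ gives $B_i^{1+\vartheta}\le(2\eps A_i)^{1-\vartheta}m^\vartheta$. We apply $\sC(s)\le s^2/2$ to the first term in~\eqref{eq:fsplit} and $\sC(s)\le C|s|^{1+\vartheta}$ to the other two. By convexity of $\sC$,
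\begin{align*}
\sC(Nf^N_{i\ell,e}|N^2m^N_{i\ell,e})&\le C\hat g^2+CN^{1-\vartheta}m^{-\vartheta}\big(B_i^{1+\vartheta}+B_\ell^{1+\vartheta}\big)\hat g^{1+\vartheta}\\
&\le C\hat g^2+C(A_i+A_\ell)^{1-\vartheta}\hat g^{1+\vartheta}.
\end{align*}
By H\"older's inequality, the last expression is uniformly integrable and tends to zero in $L^1(\{g=0\})$. On $\{g\ne0\}$, the left-hand side is at most $|f^N_{i\ell,e}|^2/(2m^N_{i\ell,e})$, which converges in measure to $g_e^2/(2K_{i\ell})$. Thus the upper limit of the swap rate is at most $\int|g|^2/(2K_{i\ell})$.

\textbf{Step 4: Reaction rates.} Fix $r$ and let $S=\{i:\bar\alpha^r_i>0\}$. Recall that $\sC(s|m)$ is comparable to $|s|\log(1+|s|/m)$, and note that $\log(1/z_i)\le\log(1+|s|/z_i)+|s|^{-1/2}$. For $z\in\Sigma$ this gives
\[
\sC(s|\kappa_rz^{\bar\alpha^r})\le C\Big(\sum_{i\in S}\sC(s|z_i)+|s|+\sqrt{|s|}\Big).
\]
The same comparison and~\eqref{eq:jlog} show that $\sC(j_r|\rho_i)\in L^1(Q_T)$ for $i\in S$. By Jensen's inequality and~\eqref{eq:pi}, $\sC(j^N_r|\rho^N_i)\le C(\sC(j_r|\rho_i))_\eps$. Hence $\sC(j_r^N|\kappa_r(\rho^N)^{\bar\alpha^r})$ has a majorant that converges in $L^1$ to a function vanishing on $\{j_r=0\}$. On $\{j_r\ne0\}$ we have $\rho^{\bar\alpha^r}>0$, and the integrand converges in measure. So the reaction rate converges.
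\end{proof}

\section{Convergence of solutions}\label{s:sol}

Under~\eqref{S}, the map $\sR$ is Lipschitz on $\Sigma$ and satisfies $\sR_i(z)\ge-Cz_i$.

\subsection{Positivity}

The next proposition asks nothing of the flux $f_i$ on $\{v_{P(i)}=0\}$ beyond square integrability.

\begin{proposition}\label{prop:pos}
Let $\rho$ be regular and satisfy $\partial_t\rho_i+\dv f_i=h_i$, where $f_i\in L^2(Q_T)$, $h_i\in L^\infty(Q_T)$ and $h_i\ge-C\rho_i$. Suppose that for every $i$
\begin{equation}\label{eq:partial}
f_i=-2\sum_\ell K_{i\ell}(\rho_\ell\nabla\rho_i-\rho_i\nabla\rho_\ell)\quad\text{a.e.\ on }\{v_{P(i)}>0\}.
\end{equation}
Then for every class $P$ and a.e.\ $t$, either $\mu_P(t)=0$ a.e.\ or $\mu_P(t)>0$ a.e.\ in $\T$. Moreover, $t\mapsto e^{Ct}\int\mu_P(t)$ is non-decreasing.
\end{proposition}

\begin{proof}
The last claim follows by integrating the equations. For the first we may assume $P\ne I$. Write $\mu=\mu_P$, fix $\ell\notin P$, and put
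\[
a(z)=2\sum_iK_{i\ell}z_i,\qquad\omega(z)=z_\ell/a(z).
\]
The species $\ell$ interacts with every member of $P$. So on $\Sigma\cap\{\mu\le\frac12\}$ we have $a\ge c>0$ and $\omega\le C\mu$, and also $\mu_{P(n)}\ge\frac12$ for all $n\notin P$.

We define $\nabla\mu$, $\nabla a$ and $\nabla\omega$ from the $\nabla\rho_n$ by the usual rules. Then $\nabla\mu$ and $\nabla\omega$ are square integrable on $\{\mu\le\frac12\}$, and $\nabla a$ is square integrable on $\{\frac14\le\mu\le\frac12\}$. On $\{\mu\le\frac12\}$, identity~\eqref{eq:partial} reads
\[
f_\ell=-a^2\nabla\omega .
\]
Since $a$ and $\mu$ are linear in $\rho$, they satisfy continuity equations with fluxes $J_a,J_\mu\in L^2(Q_T)$ and bounded sources $h_a,h_\mu$.

Choose a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$, and let $\zeta=\chi^2$. For $0<\sigma\le\frac12$ set
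\[
\phi=\log(\omega+\sigma),\qquad\psi=\phi-\frac{\omega}{\omega+\sigma},\qquad\Phi=\zeta(\mu)\,a\,\phi .
\]
We check condition (b) of Lemma~\ref{lem:renorm}, with a constant depending on $\sigma$. For $n\notin P$ it holds because $\mu_{P(n)}\ge\frac12$ on the support of $\Phi$. For $n\in P$ we have $\partial_n\Phi=2K_{n\ell}\zeta(\mu)\psi$. All derivatives of this function are $O(\mu)$, since $\zeta'(\mu)=O(\mu)$ and $\mathrm d\psi/\mathrm d\omega=\omega/(\omega+\sigma)^2$.

With $X=\nabla\omega/(\omega+\sigma)$, the lemma gives
\begin{align*}
\int_{\T}\big(\Phi(\rho(T))-\Phi(\rho(0))\big)=\int_{Q_T}\Big(&\zeta a^2|X|^2+X\cdot\Big(\frac{\zeta\omega}{\omega+\sigma}J_a+\zeta'aJ_\mu-\zeta'a^2\nabla\mu\Big)\\
&+\psi\,\zeta'J_a\cdot\nabla\mu+\phi\,J_\mu\cdot(\zeta''a\nabla\mu+\zeta'\nabla a)\\
&+\frac{\zeta h_\ell}{\omega+\sigma}+\zeta\psi h_a+\zeta'a\phi h_\mu\Big).
\end{align*}
As $|\zeta'|\le C\chi$, the term linear in $X$ is absorbed by half of the first term, up to an integrable function independent of $\sigma$. Next, $\zeta h_\ell/(\omega+\sigma)\ge-C$. The remaining terms and the left-hand side are $O(|\log\sigma|)$ after integration, because $|\phi|+|\psi|\le C|\log\sigma|$ on $\{\mu\le\frac12\}$. Hence
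\[
\int_{Q_T}\chi(\mu)^2|X|^2\le C|\log\sigma| .
\]

Lemma~\ref{lem:comm}(c) applies to $F_\sigma=\chi(\mu)\phi/\log\sigma$, because for $n\in P$ its derivative $\partial_nF_\sigma$ is $O(\omega)$. It gives $\nabla F_\sigma=(\chi X+\phi\chi'\nabla\mu)/\log\sigma$, which is bounded in $L^2(Q_T)$ as $\sigma\to0$. Also $F_\sigma\to\chi(\mu)\one_{\{\rho_\ell=0\}}$ boundedly. So this limit lies in $L^2H^1$. Its product over all $\ell\notin P$ is $\one_{\{\mu=0\}}$, which therefore lies in $L^2H^1$ as well. An indicator function in $H^1(\T)$ is constant.
\end{proof}

\subsection{The phase without transport}

For $a\in[0,1]$ and $b\in(0,1]$ put $\sd(a|b)=a\log(a/b)-a+b$, so that $(a-b)^2\le2\sd(a|b)$. Let $H(z|\bar z)=\sum_i\sd(z_i|\bar z_i)$. The point of the next lemma is that its constant does not depend on a lower bound for $\bar z$.

\begin{lemma}\label{lem:rel}
Assume~\eqref{S}. There is $C$ such that, for all $z,\bar z\in\Sigma$ with $\bar z$ positive,
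\[
-\Pi(z)-\sum_i\sR_i(z)\log\bar z_i-\sum_i\sR_i(\bar z)\frac{z_i}{\bar z_i}\le CH(z|\bar z).
\]
\end{lemma}

\begin{proof}
We may assume that $z$ is positive, since $\Pi((1-\sigma)z+\sigma/|I|)\to\Pi(z)$ as $\sigma\to0$. Put $k_i=z_i/\bar z_i$. As $\sum_i\sR_i=0$, the left-hand side equals $\sum_i(\sR_i(z)\log k_i-\sR_i(\bar z)(k_i-1))$. This is a positive combination of the expressions
\[
\sum_i\beta_i\big[z^\alpha\log k_i-\bar z^\alpha(k_i-1)\big]-\Big[z^\alpha\log\frac{z^\alpha}{\bar z^\alpha}-\bar z^\alpha\sum_i\alpha_i(k_i-1)\Big],
\]
where $(\alpha,\beta)$ is $(\alpha^r,\beta^r)$ or $(\beta^r,\alpha^r)$.

The last bracket is at least $z^\alpha-\bar z^\alpha-\nabla(\bar z^\alpha)\cdot(z-\bar z)$. By~\eqref{S}, the Hessian of $z^\alpha$ has non-negative diagonal entries and bounded off-diagonal entries. So this bracket is at least $-C|z-\bar z|^2\ge-2CH(z|\bar z)$.

Each bracket in the first sum is at most $\sd(z^\alpha|\bar z^\alpha)$, as one sees by maximizing over $k_i$. For arguments in $(0,1]$ and $p\ge1$,
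\begin{align*}
\sd(a^p|b^p)&=p\int_b^a\frac{a^p-s^p}{s}\dd s\le p^2\sd(a|b),\\
\sd(aa'|bb')&=a'\sd(a|b)+a\,\sd(a'|b')+(a-b)(a'-b')\le2\sd(a|b)+2\sd(a'|b').
\end{align*}
Hence $\sd(z^\alpha|\bar z^\alpha)\le CH(z|\bar z)$.
\end{proof}

\begin{proposition}\label{prop:ODE}
Assume~\eqref{S}. Let $\rho^N$ solve~\eqref{eq:ODE} with $\rho^N(0)\to\rho^0$ in $L^1$. If the fluxes~\eqref{eq:constN} satisfy $f^N\to0$ in $L^1((0,t_0)\times\T)$, then $\rho^N$ converges in $C([0,t_0];L^2(\T))$.
\end{proposition}

\begin{proof}
Let $\bar\rho$ solve $\partial_t\bar\rho=\sR(\bar\rho)$ with $\bar\rho(0)=(1-\sigma)\rho^0_\eps+\sigma/|I|$. It takes values in $\Sigma$, is bounded away from zero, and is Lipschitz in $x$. Up to a constant, $\int H(\rho^N|\bar\rho)$ equals $\cE(\rho^N)-\int\rho^N\cdot\log\bar\rho$. From $\cL^{[0,t]}_N=0$ we get
\[
\cE(\rho^N(t))\le\cE(\rho^N(0))-\int_0^t\!\!\int_{\T}\Pi(\rho^N).
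\]
We test~\eqref{eq:CEN} with $\log\bar\rho$ and apply Lemma~\ref{lem:rel}. For $t\le t_0$ this yields
\[
\int_{\T}H(\rho^N(t)|\bar\rho(t))\le\int_{\T}H(\rho^N(0)|\bar\rho(0))+C_{\sigma,\eps}\|f^N\|_{L^1((0,t_0)\times\T)}+C\int_0^t\!\!\int_{\T}H(\rho^N|\bar\rho),
\]
with $C$ independent of $\sigma$ and $\eps$. By Gronwall's lemma,
\[
\limsup_{N\to\infty}\sup_{t\le t_0}\|\rho^N(t)-\bar\rho(t)\|_{L^2}^2\le2e^{Ct_0}\int_{\T}H(\rho^0|\bar\rho(0)).
\]
As $\eps\to0$, the last integral tends to a number not exceeding $-\log(1-\sigma)$. It can thus be made arbitrarily small, and $(\rho^N)$ is a Cauchy sequence.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:sol}]
We have $\cD_N\le\cE(\rho^N(0))\le|I|$, so Proposition~\ref{prop:comp} provides a limit $(\rho,f,j)$ with $\rho(0)=\rho^0$. Also $\cE(\rho^N(0))\to\cE(\rho^0)$.

(i) By~\eqref{eq:constN}, $f^N$ is bounded in $L^2(Q_T)$. By Proposition~\ref{prop:comp}(a) and (b), $f_{i\ell}=-2K_{i\ell}u_iu_\ell w_{i\ell}$ outside $Z_{i\ell}$. This implies~\eqref{eq:partial}. The source $h=\Gamma^*j$ is the weak-$*$ limit of $\sR(\rho^N)$, so it is bounded and $h_i\ge-C\rho_i$. Proposition~\ref{prop:pos} now shows that $v_P>0$ a.e.\ whenever $\int\mu_P(\rho^0)>0$. In particular, $\rho$ is unblocked by~\eqref{I}.

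If every class satisfies $\int\mu_P(\rho^0)>0$, Theorem~\ref{thm:EDP}(i) gives strong convergence of $\rho^N$. Otherwise $\mu_P(\rho^0)=0$ for exactly one class $P$, by~\eqref{eq:classes}, and this class is inert. By Proposition~\ref{prop:pos}, the set of times with $\mu_P(t)=0$ is an interval $[0,t_0]$, and $v_P>0$ a.e.\ after $t_0$. So $\rho^N$ converges strongly on $(t_0,T)\times\T$. Every interacting pair has a member outside $P$, so that
\[
|f^N_{i\ell,e}|\le K_{i\ell}\big(v_P^N+v_P^{N,e}\big)|w^N_{i\ell,e}|\to0\quad\text{in }L^1((0,t_0)\times\T).
\]
Proposition~\ref{prop:ODE} gives strong convergence before $t_0$ as well.

Consequently $j=j(\rho)$, and $\rho$ is a weak solution. Theorem~\ref{thm:EDP}(ii) on $[0,t]$ gives $\cL^{[0,t]}\le0$.

(ii) Under~\eqref{K}, condition~\eqref{I} is empty. By part (i) if~\eqref{S} holds, and directly if~\eqref{R} holds, Theorem~\ref{thm:EDP}(ii) applies. With Theorem~\ref{thm:CR} it gives, for every $t$,
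\[
\cE(\rho(t))\le\limsup_{N\to\infty}\cE(\rho^N(t))\le\cE(\rho^0)-\cD^{[0,t]}(\rho,f,j)\le\cE(\rho(t)).
\]
So $\cL^{[0,t]}=0$ for all $t$, the curve $\rho$ is a weak solution, and $\cE(\rho^N(t))\to\cE(\rho(t))$. These functions of $t$ are monotone and the limit is continuous, so the convergence is uniform. If $t_N\to t$, then $\rho^N(t_N)\wto\rho(t)$ with convergence of the energies. Since $\lambda_B''\ge1$ on $(0,1]$, this convergence is strong in $L^2$. As $\rho\in C([0,T];L^2)$ and all functions are bounded, the claim follows.
\end{proof}

\section{Counterexamples}\label{s:counter}

All lattice functions in this section depend on $x_1$ only. A \emph{layer} is a set of cells with the same first index.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\textbf{Step 1: Walls.} Let $P$ be active. Join an interacting pair in $P$ by a shortest path in the graph of non-interacting pairs. Its first three vertices, which we label $1,3,2$, satisfy $K_{12}>0$ and $K_{13}=K_{23}=0$. Consider the time-independent profile
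\begin{equation}\label{eq:profile}
\rho_1=\tfrac12+\tfrac14\sin(2\pi x_1),\qquad\rho_2=1-\rho_1,\qquad\rho_i=0\quad\text{otherwise}.
\end{equation}
Fill each layer whose index in $\{0,\dots,N-1\}$ is a multiple of $\lfloor\sqrt N\rfloor$ with pure species $3$. On each block between two such walls, let $\rho^N$ be constant and equal to a value of $\rho$ on that block. Then $\rho^N\to\rho$ in $L^1$.

For two neighbouring cells, either the values agree, or one cell contains only species $3$ and the other only species $1$ and $2$. Hence $w^N_{i\ell}=0$ for all $(i,\ell)\in G$, and
\[
\cD_N(\rho^N,0,0)=\int_{Q_T}\Lambda(\rho^N,0)\to\int_{Q_T}\Lambda(\rho,0)<\cD(\rho,0,0),
\]
because $w_{12}\not\equiv0$. This proves (i) when~\eqref{K} fails.

For (ii), use this construction only for $x_1$ in an interval $U$ whose length is less than the prescribed masses of species $1$ and $2$. Choose a walk along non-interacting pairs that starts and ends at $3$ and visits all of $P$. Fill the complement of $U$ with consecutive intervals of pure species in the order of this walk. Choose their lengths so that the limit has the prescribed masses, and round all endpoints to the lattice. Again all $w^N_{i\ell}$ vanish, so $\rho^N$ is a stationary solution when $R=\emptyset$. Over $U$ the limit is~\eqref{eq:profile}, whereas~\eqref{eq:PDE} requires $\partial_t\rho_1=2K_{12}\Delta\rho_1$ there.

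\textbf{Step 2: Oscillations.} Suppose that $\Lambda$ is not convex on $\Sigma_P\times\R^R$ for an inert class $P$. Being lower semicontinuous, it is not midpoint convex. So there are $(z^\pm,j^\pm)$ in this set for which
\begin{equation}\label{eq:mid}
\Lambda\Big(\frac{z^+(s)+z^-(s)}2,\frac{j^++j^-}2\Big)>\frac12\sum_\pm\Lambda(z^\pm(s),j^\pm),\qquad z^\pm(s):=z^\pm+s\Gamma^*j^\pm,
\end{equation}
holds at $s=0$. The right-hand side is then finite, so $j_r^\pm=0$ unless all species of reaction $r$ are present in $z^\pm$. For small $s$, the point $z^\pm(s)$ therefore lies in $\Sigma_P$ and has the same support as $z^\pm$, and the right-hand side is continuous in $s$. By lower semicontinuity, \eqref{eq:mid} holds on some interval $[0,\tau]$.

Choose a piecewise affine $s:[0,T]\to[0,\tau]$ with $|s'|=1$. Set $f^N=0$, and let $(\rho^N,j^N)$ equal $(z^\pm(s(t)),s'(t)j^\pm)$ on even and odd layers, respectively. These triples lie in $\CE_N$, and all $w_{i\ell}^N$ with $(i,\ell)\in G$ vanish because $P$ is inert. The weak limit is the spatially constant midpoint. As $\Lambda$ is even in $j$, integrating~\eqref{eq:mid} in time gives $\lim\cD_N<\cD$. This completes (i).

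\textbf{Step 3: Small exponents.} Let $I=\{0,1,2\}$ and $K_{01},K_{02}>0=K_{12}$. Take one reaction with $\kappa=1$, $\alpha=(0,1,\frac12)$ and $\beta=(0,0,\frac32)$. If $\rho_0^N=0$, the cells decouple, and $\rho^N_2$ solves $\dot y=b(y):=\sqrt y\,(1-2y)$. Take the zero solution on even layers and the solution with $y(0)=1/N$ on odd layers. The initial data converge uniformly. The weak limit has $\rho_2=y_*/2$, where $y_*$ is the solution with $y_*(0)=0$ that is positive for $t>0$. Since $b(y)/2\ne b(y/2)$ for small $y>0$, this limit does not solve~\eqref{eq:PDE}.
\end{proof}

\section{Tilting the energy landscape}\label{s:tilt}

Let $V\in L^\infty(\T;\R^I)\cap H^1$, and let $e^{-V^N_i}$ be the cell average of $e^{-V_i}$. Up to additive constants, the tilted energies of~\cite[Theorem~4.6]{He26} are $\cE(\rho)+\int V\cdot\rho$ and $\cE(\rho^N)+\int V^N\cdot\rho^N$. The tilted dissipations arise from replacing $w_{i\ell}$ and $w^N_{i\ell}$ by
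\begin{align*}
w^V_{i\ell}&=w_{i\ell}+\tfrac12u_iu_\ell\nabla(V_i-V_\ell),\\
w^{N,V}_{i\ell,e}&=\cosh(s_N)\,w^N_{i\ell,e}+N\sinh(s_N)\big(u_i^{N,e}u^N_\ell+u^N_iu_\ell^{N,e}\big),\qquad s_N=\frac{e\cdot\nabla_N(V^N_i-V^N_\ell)}{4N}.
\end{align*}
In addition, the monomials $z^{\alpha^r}$ and $z^{\beta^r}$ in $\Lambda$ and $j(z)$ are replaced by $z^{\alpha^r}e^{\gamma^r\cdot V/2}$ and $z^{\beta^r}e^{-\gamma^r\cdot V/2}$, with $V^N$ in the discrete case. Their product is unchanged. Discrete solutions are the curves on which the tilted $\cL_N$ vanishes.

\begin{theorem}\label{thm:tilt}
Theorems~\ref{thm:EDP} and~\ref{thm:CR} hold for the tilted systems. So does Theorem~\ref{thm:sol}(ii) under~\eqref{K} and~\eqref{R}. Here~\eqref{R} is imposed on the tilted $\Lambda$ for a.e.\ $x$, and~\eqref{eq:CR} is read with $w^V_{i\ell}$ and $\log\rho^{\gamma^r}+\gamma^r\cdot V$.
\end{theorem}

\begin{proof}
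We have $V^N\to V$ boundedly and $\nabla_NV^N\to\nabla V$ in $L^2$. Hence $\cosh s_N\to1$ boundedly, and $N\sinh s_N\to\frac14\partial_e(V_i-V_\ell)$ in $L^2$. So the tilted dissipations are bounded exactly when the untilted ones are, and Proposition~\ref{prop:comp} applies. By its part (a), for unblocked limits the second term of $w^{N,V}_{i\ell}$ converges strongly in $L^2$ to $\frac12u_iu_\ell\nabla(V_i-V_\ell)$. Both the weak convergence in Section~\ref{s:liminf} and the strong convergence in Section~\ref{s:rec} therefore carry over. Replacing $V^N$ by $V$ in $\Lambda$ causes an error that vanishes in $L^1$, and the Young measure argument allows dependence on $x$. This proves Theorem~\ref{thm:EDP}.

For curves of finite dissipation $f\in L^2(Q_T)$, so $V$ is an admissible test function in the continuity equation. Adding the resulting identity to~\eqref{eq:CR} gives the tilted chain rule. Step~3 of the proof of Theorem~\ref{thm:CR} applies with the modified monomials, since $V$ is bounded. The proof of Theorem~\ref{thm:sol}(ii) is then unchanged, because $\int V^N\cdot\rho^N(t)\to\int V\cdot\rho(t)$ uniformly in $t$.
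\end{proof}

{\small
\begin{thebibliography}{LMPR17}

\bibitem[BDPS10]{BDPS10} M.~Burger, M.~Di Francesco, J.-F.~Pietschmann, and B.~Schlake. Nonlinear cross-diffusion with size exclusion. \emph{SIAM J. Math. Anal.} 42 (2010), 2842--2871.

\bibitem[CHM24]{CHM24} C.~Canc\`es, M.~Herda, and A.~Massimini. Convergence and long-time behavior of finite volumes for a generalized Poisson--Nernst--Planck system with cross-diffusion and size exclusion. arXiv:2411.11583.

\bibitem[DL89]{DL89} R.~J.~DiPerna and P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem[DS25]{DS25} T.~D\c{e}biec and M.~Schmidtchen. Nonlocal approximation of an anisotropic cross-diffusion system. arXiv:2412.20188.

\bibitem[FG23]{FG23} B.~Fehrman and B.~Gess. Non-equilibrium large deviations and parabolic-hyperbolic PDE with irregular drift. \emph{Invent. Math.} 234 (2023), 573--636.

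\bibitem[Fis17]{Fi17} J.~Fischer. Weak-strong uniqueness of solutions to entropy-dissipating reaction-diffusion equations. \emph{Nonlinear Anal.} 159 (2017), 181--207.

\bibitem[HB22]{HB22} K.~Hopf and M.~Burger. On multi-species diffusion with size exclusion. \emph{Nonlinear Anal.} 224 (2022), 113092.

\bibitem[Hei26]{He26} G.~Heinze. Gradient flow formulation and discrete approximation of reaction-cross-diffusion systems with size exclusion. arXiv preprint, November 2026.

\bibitem[HMS25]{HMS25} G.~Heinze, A.~Mielke, and A.~Stephan. Discrete-to-continuum limit for nonlinear reaction-diffusion systems via EDP convergence for gradient systems. arXiv:2504.06837.

\bibitem[HT23]{HT23} A.~Hraivoronska and O.~Tse. Diffusive limit of random walks on tessellations via generalized gradient flows. arXiv:2202.06024.

\bibitem[J\"un15]{Ju15} A.~J\"ungel. The boundedness-by-entropy method for cross-diffusion systems. \emph{Nonlinearity} 28 (2015), 1963--2001.

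\bibitem[Lio98]{Li98} P.-L.~Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}. Oxford University Press, 1998.

\bibitem[LMPR17]{LMPR17} M.~Liero, A.~Mielke, M.~A.~Peletier, and D.~R.~M.~Renger. On microscopic origins of generalized gradient structures. \emph{Discrete Contin. Dyn. Syst. Ser. S} 10 (2017), 1--35.

\bibitem[MMP21]{MMP21} A.~Mielke, A.~Montefusco, and M.~A.~Peletier. Exploring families of energy-dissipation landscapes via tilting: three types of EDP convergence. \emph{Contin. Mech. Thermodyn.} 33 (2021), 611--637.

\bibitem[Mos64]{Mo64} J.~Moser. A Harnack inequality for parabolic differential equations. \emph{Comm. Pure Appl. Math.} 17 (1964), 101--134.

\bibitem[PME26]{PME26} \emph{From chemical reactions to the porous medium equation: A discrete-to-continuum limit via convergence of gradient systems}. arXiv:2612.07533.

\bibitem[PS23]{PS23} M.~A.~Peletier and A.~Schlichting. Cosh gradient systems and tilting. \emph{Nonlinear Anal.} 231 (2023), 113094.

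\bibitem[SS04]{SS04} E.~Sandier and S.~Serfaty. Gamma-convergence of gradient flows with applications to Ginzburg--Landau. \emph{Comm. Pure Appl. Math.} 57 (2004), 1627--1672.

\bibitem[ZJ17]{ZJ17} N.~Zamponi and A.~J\"ungel. Analysis of degenerate cross-diffusion population models with volume filling. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 1--29.

\end{thebibliography}
}

\end{document}
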